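# Sharp constants and exponents for regression with adaptively contaminated responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** For linear regression with clean Gaussian covariates and adaptively contaminated responses, Diakonikolas, Gao, Kane, Pensia and Xie determined the minimax error up to a constant factor. They also proved a computational lower bound $p^{\Omega(\epsilon^2/\delta^2)}$ for reaching error $\delta$. We sharpen both results. As $\epsilon\to0$, $p\to\infty$ and $n\epsilon^2/p\to\infty$, the minimax error is
$$(1+o(1))\,\frac{\sqrt\pi}{2}\,\sigma\epsilon\sqrt{\frac1{\log(n\epsilon^2/p)}+\frac1{\log(n\epsilon^2)}}.$$
For every $\epsilon<1/2$ we give efficient algorithms, together with low-degree and statistical query lower bounds that match them in the exponent. The resulting sample complexity is $p^{k/2}$, where $k\sim\frac\pi4\,\epsilon^2/((1-\epsilon)\delta)^2$.

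## 1. Introduction

We observe $n$ independent copies of $(X,y)$, where
$$X\sim N(0,I_p),\qquad y\mid X\sim(1-\epsilon)N(\beta^\top X,\sigma^2)+\epsilon Q_X. \tag{1}$$
The conditional law $Q_X$ is arbitrary, and $\epsilon\in(0,1/2)$ is known. An estimate has *error $\delta$* if $|\hat\beta-\beta|\le\delta\sigma$. Throughout, $\lambda=\epsilon/(1-\epsilon)$.

A statistical query (SQ) algorithm with tolerance $\tau$ adaptively submits functions $f$ with $|f|\le1$ and receives $\mathbb Ef(X,y)$ up to an adversarial error $\tau$. As in [1], it must succeed with probability $0.9$ whenever $|\beta|\le1$ and $\sigma\in[1/2,1]$.

### Previous results

The best results we know of are those of Diakonikolas, Gao, Kane, Pensia and Xie [1].

* When $\epsilon+\sqrt{p/n}$ is small, the minimax error is $\sqrt{p/n}+\epsilon/\sqrt{\log(n\epsilon^2/p+e)}$, up to unspecified constant factors.
* In the same range, median regression has error $O(\sqrt{p/n}+\epsilon)$ in polynomial time. No efficient algorithm with a better rate is given.
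* For $\delta\lesssim\epsilon$ and large $p$, an SQ algorithm with error $\delta$ needs $2^{p^{\Omega(1)}}$ queries or tolerance $p^{-\Omega(\epsilon^2/\delta^2)}$. Low-degree tests need $p^{\Omega(\epsilon^2/\delta^2)}$ samples.

Nearly matching computational bounds are known for a different problem, mean estimation with missing data [2, 3].

### The minimax constant

Let $R_\alpha$ be the infimum of the errors that some estimator, knowing $\sigma$, attains with probability at least $1-\alpha$ for all $\beta$ and $Q$. Put
$$L_1=\log\frac{n\epsilon^2}{p},\qquad L_2=\log(n\epsilon^2),\qquad W=\sqrt{\frac1{2L_1}+\frac1{2L_2}},$$
$$a=\sqrt{\pi/2}\,\lambda,\qquad b=\Phi^{-1}\Big(\frac{1+\lambda}2\Big).$$

**Theorem 1.** Fix $\alpha\in(0,1)$ and $\epsilon_0<1/2$. If $\epsilon\le\epsilon_0$, $p\to\infty$ and $n\epsilon^2/p\to\infty$, then
$$(1-o(1))\,aW\le R_\alpha\le(1+o(1))\,bW.$$

Since $b/a=1+O(\epsilon^2)$, this gives the formula in the abstract. For fixed $\epsilon$ a gap remains, with $b/a<1.032$ for all $\epsilon\le1/4$.

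### The computational exponent

A *kernel* is a measurable family $K(x,\cdot)$, $x\in\mathbb R$, of finite measures on $\mathbb R$ that all have the same mass. It is *$m$-flat under $\nu$* if $\int f(x)K(x,\cdot)\,\nu(dx)=0$ for every polynomial $f$ of degree at most $m$ with $\int f\,d\nu=0$. By default $\nu$ is $\gamma=N(0,1)$. Define
$$\Lambda_m(\delta)=\inf\{\ell:\ \text{some $m$-flat kernel of mass $1+\ell$ has }K(x,\cdot)\ge N(\delta x,1)\text{ for all }x\},$$
$$k_+=\min\{m:\Lambda_m(\delta)>\lambda\},\qquad k_-=\min\{m:\Lambda_m(\delta)\ge\lambda\}.$$
For each $\delta$, we have $k_+=k_-$ for all but countably many $\epsilon$.

**Theorem 2.** Let $\epsilon\in(0,1/2)$ and $\delta\in(0,1)$. In (b)–(e), $\epsilon$ and $\delta$ are fixed, constants may depend on them, and $p\to\infty$.

**(a)** The numbers $k_\pm$ are finite, and $k_\pm=(\frac\pi4+o(1))\lambda^2/\delta^2$ as $\lambda/\delta\to\infty$, uniformly in $\epsilon$.

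**(b)** An algorithm using $n=Cp^{\max(1,k_+/2)}$ samples and time polynomial in $n$ has error $\delta$ with probability $0.9$. It works for all $\beta$ and does not need to know $\sigma$.

**(c)** An SQ algorithm with $Cp^{k_+}$ queries of tolerance $cp^{-k_+/2}$ has error $\delta$.

**(d)** Suppose $k_-\ge2$. There is a testing problem that any estimator with error $\delta$ solves using $O(1)$ extra samples, but for which polynomials of degree $D$ have advantage $o(1)$ whenever $n=o(p^{k_-/2}D^{1-k_-/2})$.

**(e)** An SQ algorithm with error $\delta$ and $q$ queries, $2\le q\le\exp(p^{1/4})$, needs tolerance at most $C((\log q)/p)^{k_-/2}$.

As in [1], the advantage of a polynomial is the difference of its means under the two hypotheses, divided by its standard deviation under the null. Parts (d) and (e) concern these restricted models of computation. When $k_+=k_-=k$, the optimal sample exponent is exactly $\max(1,k/2)$, and the optimal tolerance for polynomially many queries is $p^{-k/2}$ up to logarithms.

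The last result has absolute constants, so it also covers growing $\epsilon/\delta$.

**Theorem 3.** There are absolute constants $c,C$ with the following property. If $\sigma$ is known and $\epsilon+\sqrt{p/n}\le c$, then an estimator computable in time $n^{C}$ has, with probability $0.9$, error at most
$$C\left(\sqrt{\frac pn}+\epsilon\sqrt{\frac{\log 2p}{\log(2p+n\epsilon^2)}}\right).$$

### Sources of ideas

Gaussian envelopes and moment correction by bounded dual functions are used in [1]. Simplices are the extremal sets in Jung's theorem, and they play a similar role in reconstruction from linear queries [4]. The covering argument in Lemma 3 follows the Gaussian shift proof of the dual Sudakov inequality; see also [5].

The numbers $k_\pm$ are worst-case versions of the generative exponent [6]. Products of flattened Hermite tensors are used in [7], for labels that depend on a few directions. Iterative subspace methods with $p^{O(m)}$ samples for arbitrary labels appear in [8, 9]. Spherical harmonics are used for SQ bounds in [10].

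## 2. Preliminaries

We write $|\cdot|$ for Euclidean and Frobenius norms, and $\phi,\Phi$ for the standard normal density and distribution function. For a signed measure $e$, $\|e\|$ is the total mass of $|e|$. Thus $\|N(s,1)-N(t,1)\|\le|s-t|$. Running times count real arithmetic operations, including singular value decompositions.

The orthonormal Hermite polynomials $h_j$ satisfy $xh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$. Gaussian hypercontractivity [11] states that $\|f\|_s\le(s-1)^{\ell/2}\|f\|_2$ for polynomials of degree $\ell$ and $s\ge2$.

Two operations preserve model (1).

* *Recentering* replaces $y$ by $y-\tilde\beta^\top X$, and so replaces $\beta$ by $\beta-\tilde\beta$. We always continue with fresh samples and call the new coefficient $\beta$ again.
* For a unit vector $u$, the pair $(u^\top X,y)$ follows the one-dimensional model with slope $u^\top\beta$ and noise variance $\sigma^2+|\beta|^2-(u^\top\beta)^2$.

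**Lemma 1.** Let $\tilde\beta$ minimize $\sum_i|y_i-\tilde\beta^\top X_i|$. If $u=\lambda+11\alpha^{-1}\sqrt{p/n}<1$, then $|\tilde\beta-\beta|\le r:=2\sigma u/(1-u^2)$ with probability at least $1-\alpha$.

*Proof.* Put $z_i=y_i-\beta^\top X_i$ and $D(\Delta)=n^{-1}\sum_i(|z_i-\Delta^\top X_i|-|z_i|)$. Note that $\sqrt{\sigma^2+r^2}-\sigma=ur$. Hence, for $|\Delta|=r$,
$$\mathbb ED(\Delta)\ge\sqrt{2/\pi}\,\big((1-\epsilon)u-\epsilon\big)r>4\alpha^{-1}r\sqrt{p/n}.$$
Symmetrization and contraction [12, Theorem 4.12] give $\mathbb E\sup_{|\Delta|=r}|D-\mathbb ED|\le4r\sqrt{p/n}$. By Markov's inequality, $D>0$ on this sphere with probability at least $1-\alpha$. The claim follows because $D$ is convex and $D(0)=0$. ∎

## 3. Theorem 1: the lower bound

Take $\sigma=1$. The function $g(y)=(1-\epsilon)\max_{|t|\le a}\phi(y-t)$ has integral $(1-\epsilon)(1+2a/\sqrt{2\pi})=1$. For a function $c$ on $\mathbb R^p$, let $P_c$ be the law of $(X,c(X)+\xi)$, where $\xi\sim g$ is independent of $X$.

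If $|c(X)-\beta^\top X|\le a$ everywhere, then $P_c$ satisfies (1) with coefficient $\beta$. The derivative of $-\log g$ is odd and 1-Lipschitz, so
$$\mathrm{KL}(P_c\|P_{c'})\le\tfrac12\mathbb E(c(X)-c'(X))^2. \tag{2}$$

Fix a small $\eta>0$ and an integer $J$, and put $T_j^2=2(1+\eta)L_j$. Write $X=(x,x')\in\mathbb R^J\times\mathbb R^{p-J}$. For $i\le J$ and a unit vector $v\in\mathbb R^{p-J}$, set
$$\beta_{i,v}=(se_i,\,tv),\qquad s=\sqrt2\,a/T_2,\qquad t=a\sqrt{T_1^{-2}-T_2^{-2}}.$$
Then $|\beta_{i,v}|^2=a^2W^2/(1+\eta)$. Put $z=v^\top x'$ and
$$c_0=\tfrac s2\big(\max_ix_i+\min_ix_i\big),\qquad h=\tfrac s2\big(\max_ix_i-\min_ix_i\big)\le a|x|/T_2.$$

Define two more functions of $X$:

* $c_v$ is the number nearest to $c_0$ among those within $(a-h)_+$ of $c_0+tz$.
* $c_{i,v}$ is the number nearest to $c_v$ among those within $a$ of $\beta_{i,v}^\top X$.

Then $P_{c_{i,v}}$ satisfies (1) with coefficient $\beta_{i,v}$. Since $|c_v-\beta_{i,v}^\top X|\le(a-h)_++h$, we have
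$$|c_{i,v}-c_v|\le(h-a)_+\le a\big(|x|/T_2-1\big)_+.$$
By Cauchy–Schwarz,
$$|c_v-c_0|\le(h+t|z|-a)_+\le a\big(\sqrt{|x|^2+z^2}/T_1-1\big)_+.$$
For a standard Gaussian vector $Z$ of fixed dimension, $\mathbb E(|Z|/T-1)_+^2=e^{-(1+o(1))T^2/2}$. So (2) gives
$$n\,\mathrm{KL}(P_{c_{i,v}}\|P_{c_v})=o(1),\qquad n\,\mathrm{KL}(P_{c_v}\|P_{c_0})=o(p). \tag{3}$$

Draw $i$ and $v$ uniformly and independently, and let $\hat\beta$ be any estimator. By (3) and Pinsker's inequality, we may generate the data from $P_{c_v}$ at a cost of $o(1)$ in probability. Then $i$ is independent of $\hat\beta$, so the event $\hat\beta_i>\eta|\hat\beta|$ has probability at most $1/(J\eta^2)$.

Next consider the event $A=\{\langle\hat\beta,(0,v)\rangle>\eta|\hat\beta|\}$. For data from $P_{c_0}$, it has probability at most $e^{-\eta^2(p-J)/2}$. The data processing bound $P(A)\le(\mathrm{KL}(P\|P')+\log2)/\log(1/P'(A))$ and (3) show that it has probability $o(1)$ for data from $P_{c_v}$.

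Outside these two events, $\langle\hat\beta,\beta_{i,v}\rangle\le\sqrt2\,\eta|\hat\beta||\beta_{i,v}|$. Therefore $|\hat\beta-\beta_{i,v}|^2\ge(1-2\eta^2)|\beta_{i,v}|^2$. Choose $J$ with $1-1/(J\eta^2)>\alpha$. Since $\eta$ is arbitrary, the lower bound follows. ∎

## 4. Theorem 1: the upper bound

The data let us probe the response at distance $\sqrt{2L_1}$ from the origin in all directions. In a small set of directions we can probe further, at distance $\sqrt{2L_2}$. The estimator uses the first kind of probe to choose the directions for the second.

Take $\sigma=1$, fix $\eta\in(0,1)$, and now put $T_j^2=2(1-\eta)L_j$. In this section, constants depend only on $\epsilon_0$. Split the sample into four equal parts. Every step below succeeds with probability $1-o(1)$.

Apply Lemma 1 to the first part, with failure probability $(p/(n\epsilon^2))^{1/4}$, and recenter. We may then assume $|\beta|\le C\epsilon$.

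### Shifted medians

Let $F_t(\theta)$ be the probability that $y\le t$ when $X\sim N(\theta,I)$ and the conditional law of $y$ is unchanged. With $s=\sqrt{1+|\beta|^2}$ and $Z\sim N(0,I)$,
$$F_t(\theta)=(1-\epsilon)\Phi\Big(\frac{t-\beta^\top\theta}{s}\Big)+\epsilon G_t(\theta),\qquad G_t(\theta)=\mathbb E\,Q_{\theta+Z}((-\infty,t]). \tag{4}$$
Bessel's inequality gives $|\nabla G_t|\le1$, so $F_t$ is $C\epsilon$-Lipschitz in $\theta$. Let $M(\theta)$ be the median of this distribution. Since $(1-\epsilon)\Phi(b)=1/2$,
$$|M(\theta)-\beta^\top\theta|\le bs. \tag{5}$$

Let $B(T)$ be the ball of radius $T$ about the origin, with $T$ large. Let $\Gamma$ be a grid of mesh $\epsilon/T$ in $[-C\epsilon T,C\epsilon T]$, with $C$ large. Within distance 1 of $M(\theta)$, the clean density is bounded below. This gives a stability property.

**(S)** If $\theta\in B(T)$ and a nondecreasing function is within $O(\epsilon/T)$ of $t\mapsto F_t(\theta)$ on $\Gamma$, then it crosses $1/2$ within $O(\epsilon/T)$ of $M(\theta)$.

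**Lemma 2.** Let $\Theta$ be the intersection of $B(T)$ with a union of $N$ subspaces of dimension at most $d$. Suppose $T\to\infty$ and
$$T^2\le(2-\eta)\log\frac{n\epsilon^2}{d+\log N}.$$
From $n/4$ samples one can construct $\hat M$ with $\sup_\Theta|\hat M-M|\le C\epsilon/T$ with probability $1-o(1)$.

*Proof.* By (S) and the Lipschitz bound, it suffices to estimate $F_t(\theta)$ within $O(\epsilon/T)$ for $t\in\Gamma$ and $\theta$ in a $1/T$-net of $\Theta$. The logarithm of the number of such pairs is $O((d+\log N)\log T)$.

Write $\theta=|\theta|u$ with $|u|=1$. Condition $N(\theta,I)$ on the event $u^\top(X-\theta)\le\sqrt T$, and let $w$ be the density of the result with respect to $N(0,I)$. Then $\mathbb Ew=1$ and $0\le w\le H:=2e^{T^2/2+T^{3/2}}$. Estimate $F_t(\theta)$ by the sample mean of $w(X)1\{y\le t\}$.

Under $N(\theta,I)$, the function $\mathbb P(y\le t\mid X)$ has standard deviation at most $|\beta|+\epsilon\le C\epsilon$. The conditioning removes probability at most $e^{-T/2}$. By Cauchy–Schwarz, the bias is therefore at most $C\epsilon e^{-T/4}$.

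By Bernstein's inequality, a deviation of $\epsilon/T$ from the mean has probability at most $2\exp(-cn\epsilon^2/(T^2H))$. Since $n\epsilon^2\ge(d+\log N)e^{T^2/(2-\eta)}$, a union bound completes the proof. ∎

We take $\hat M$ to have values in $\Gamma$, and extend it from the net by nearest neighbours. It then ranges over a finite set of functions, so the selections below are measurable.

Apply Lemma 2 to the second part of the sample with $\Theta=B(T_1)$. Choose any $\tilde\beta$ with $|\hat M(\theta)-\tilde\beta^\top\theta|\le C\epsilon$ on $B(T_1)$. By (5), $\beta$ is such a vector, so $|\tilde\beta-\beta|\le 2C\epsilon/T_1$. After recentering,
$$|\beta|\le C\epsilon/T_1,\qquad s=1+o(1). \tag{6}$$
From now on, $F$, $G$ and $M$ refer to the recentered model.

### The median depends on few directions

**Lemma 3.** For large $T$, there is a set $\mathcal G\subset B(1)$ of at most $e^{CT^6}$ vectors such that, for all $\theta,\theta'\in B(T)$,
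$$\max_{g\in\mathcal G}|g^\top(\theta-\theta')|\le1/T\quad\Longrightarrow\quad|M(\theta)-M(\theta')|\le C\epsilon/T. \tag{7}$$

*Proof.* Fix $t\in\Gamma$ and put $r=T^{-2}$. Let $f$ be the convolution of $x\mapsto Q_x((-\infty,t])$ with $N(0,(1-r^2)I)$. Bessel's inequality for Hermite polynomials of degree two gives $|\nabla^2f|\le\sqrt2/(1-r^2)\le2$ everywhere, in Frobenius norm.

Since $\nabla G_t(\theta)=\mathbb E\nabla f(\theta+rZ)$, the Gaussian Poincaré inequality gives
$$\mathbb E|\nabla f(\theta+rZ)-\nabla G_t(\theta)|^2\le4r^2.$$
So the set $A_\theta=\{x:|\nabla f(x)-\nabla G_t(\theta)|\le3r\}$ has measure at least $1/2$ under $N(\theta,r^2I)$. By Cauchy–Schwarz, for $\theta\in B(T)$ it has measure at least $\frac14e^{-T^2/r^2}$ under $N(0,r^2I)$.

Gradients more than $6r$ apart give disjoint sets $A_\theta$. Hence $\nabla G_t(B(T))$ has a $6r$-net of size at most $4e^{T^6}$.

Let $\mathcal G$ be the union of these nets over $t\in\Gamma$, together with $\beta/|\beta|$ if $\beta\neq0$. Under the hypothesis of (7), the mean value theorem gives $|G_t(\theta)-G_t(\theta')|\le1/T+12rT=13/T$. Also $|\beta^\top(\theta-\theta')|\le C\epsilon/T$. Now apply (4) and (S). ∎

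### The estimator

Use the third part of the sample to obtain $\hat M_1$ on $B(T_1)$. By Lemmas 2 and 3, some set $\mathcal G\subset B(1)$ of size at most $e^{CT_1^6}$ satisfies (7) for $\hat M_1$, with $T=T_1$ and a larger constant. Select any such set. This selection uses only $\hat M_1$.

Put $d=\lceil T_1^7\rceil$. Let $\Theta$ consist of the points of $B(T_2)$ that lie in the span of at most $d$ elements of $\mathcal G$. Here $d+\log N=O(T_1^{13})=e^{o(L_2)}$, so Lemma 2 applies. Use the fourth part of the sample to obtain $\hat M_2$ on $\Theta$.

Put $b'=(1+\eta)b$. Let $S$ be the compact set of vectors $\beta'$ that obey the norm bound in (6) and satisfy
$$|\hat M_1(\theta)-\theta^\top\beta'|\le b'\ \text{ on }B(T_1),\qquad|\hat M_2(\theta)-\theta^\top\beta'|\le b'\ \text{ on }\Theta.$$
By (5), (6) and $b\ge\epsilon$, we have $\beta\in S$. Output the centre of the smallest ball containing $S$.

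### The radius of $S$

Fix an integer $J\geq 2$, and take any $\beta_1,\dots,\beta_J\in S$. Start with $V=\{0\}$. While some $g\in\mathcal G$ and some $i$ satisfy $|g^\top P_{V^\perp}\beta_i|>\epsilon/(2T_1^4)$, add $g$ to $V$. Each step lowers $\sum_i|P_{V^\perp}\beta_i|^2$ by at least $\epsilon^2/(4T_1^8)$. So there are $O(JT_1^6)$ steps, which is eventually at most $d$.

Write $\beta_i=v_i+w_i$ with $v_i\in V$ and $w_i\perp V$. Put $d_{ij}=|v_i-v_j|$ and $\Sigma_{ij}=|w_i|+|w_j|$. Let $e$ be the direction of $v_i-v_j$, or $0$ if $v_i=v_j$. The constraint at $T_2e\in\Theta$ gives
$$d_{ij}\le A_2:=2b'/T_2. \tag{8}$$

Let $\hat w_i=w_i/|w_i|$ if $|w_i|\ge\epsilon/T_1^2$, and $\hat w_i=0$ otherwise. Then $|g^\top\hat w_i|\le1/(2T_1^2)$ for all $g\in\mathcal G$. For $x,t\ge0$ with $x^2+t^2=T_1^2$, the points
$$\theta=xe+t\hat w_i,\qquad\theta'=xe-t\hat w_j$$
lie in $B(T_1)$ and satisfy the hypothesis of (7). Therefore
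$$xd_{ij}+t\Sigma_{ij}-2\epsilon/T_1\le\beta_i^\top\theta-\beta_j^\top\theta'\le2b'+C\epsilon/T_1.$$
Optimizing over $x$ and $t$ gives
$$d_{ij}^2+\Sigma_{ij}^2\le A_1^2,\qquad A_1:=(2b'+C'\epsilon/T_1)/T_1\ge A_2. \tag{9}$$

Put $\Sigma_0=\sqrt{A_1^2-A_2^2}$. By (8), (9) and the identity $2\min(u,v)=u+v-|u-v|$,
$$2d_{ij}^2\le A_1^2+A_2^2-\Sigma_{ij}^2-|\Sigma_{ij}^2-\Sigma_0^2|\le A_1^2+A_2^2-\Sigma_{ij}^2-(\Sigma_{ij}-\Sigma_0)^2.$$
Let $i,j$ be independent and uniform on $\{1,\dots,J\}$. Then
$$\mathbb E\Sigma_{ij}^2+\mathbb E(\Sigma_{ij}-\Sigma_0)^2\ge\mathbb E\Sigma_{ij}^2+\operatorname{Var}\Sigma_{ij}=4\mathbb E|w_i|^2.$$
Consequently,
$$\mathbb E|\beta_i-\mathbb E\beta_i|^2\le\tfrac12\mathbb Ed_{ij}^2+\mathbb E|w_i|^2\le\tfrac14(A_1^2+A_2^2). \tag{10}$$

The centre of the smallest ball containing $S$ is a convex combination of points of $S$ on its boundary. So the squared radius $r_S^2$ is the variance of a probability measure on $S$. The empirical variance of $J$ independent draws from that measure has mean $(1-1/J)r_S^2$. By (10),
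$$r_S^2\le(1+o(1))\,\frac J{J-1}\cdot\frac{(1+\eta)^2}{1-\eta}\,b^2W^2.$$
Since $J$ and $\eta$ are arbitrary, Theorem 1 follows. ∎

## 5. The moment-matching thresholds

**Lemma 4 (repair).** Let $f_0,\dots,f_m$ be a basis of the polynomials of degree at most $m$. Suppose $|g_j|\le B$ and $\int f_ig_j\,d\nu=1\{i=j\}$. Let $K$ be a kernel, let $G$ be a measure of the same mass, and put
$$e_j=\int f_j(x)\,(K(x,\cdot)-G)\,\nu(dx).$$
Then there is a kernel $K'\ge K$ that is $m$-flat under $\nu$ and has additional mass $B\sum_j\|e_j\|$.

*Proof.* Take $K'(x,\cdot)=K(x,\cdot)+\sum_j\big(B|e_j|-g_j(x)e_j\big)$. The added measures are nonnegative. Their mass is as stated because $e_j(\mathbb R)=0$. With $G'=G+B\sum_j|e_j|$, we get $\int f_i(K'-G')\,d\nu=0$ for all $i$. This implies flatness. ∎

If $\nu$ has a density of at least $1/5$ on $[-1,1]$, we can take $f_j=h_j$ with $B$ depending only on $m$. To get the $g_j$, take the polynomials dual to the $h_j$ in $L^2[-1,1]$, restrict them to $[-1,1]$, and divide by the density. We use this choice unless we say otherwise.

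**Continuity.** The function $\Lambda_m$ is Lipschitz. Indeed, in a flat kernel, replace the component $N(\delta x,1)$ by $N(\delta'x,1)$, and let $G$ be the $\gamma$-average of the original kernel. Then $\|e_j\|\le|\delta-\delta'|\,\mathbb E|xh_j(x)|\le|\delta-\delta'|$, and Lemma 4 applies.

**Smoothing.** After rescaling $y$, the clean component is $N(\rho x,1-\rho^2)$, where $\rho=\delta/\sqrt{1+\delta^2}$ is the clean correlation. For $0<\vartheta\le1$, put
$$K^\vartheta(x,\cdot)=\mathbb EK\big(\vartheta x+\sqrt{1-\vartheta^2}\,Z,\cdot\big).$$
This changes the clean correlation to $\vartheta\rho$ and multiplies $\int h_jK\,d\gamma$ by $\vartheta^j$. It therefore preserves flatness, and $\Lambda_m(\delta)$ is nondecreasing in $\delta$. It is also nondecreasing in $m$ by definition.

### Proof of Theorem 2(a)

*Upper bound on $\Lambda_m$.* Let $\psi_j$ be the Hermite functions, orthonormal in $L^2(dx)$. We use three classical facts:

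* $\psi_j=f_j\phi$ for a polynomial $f_j$ of degree $j$;
* $|\psi_j|\le1$ (see [13]);
* $\psi_j''=(x^2-2j-1)\psi_j$.

So Lemma 4 applies to these $f_j$, with $g_j=\psi_j$ and $B=1$.

Put $x_0=\sqrt{2m+2}$. For $j\le m$ and $|x|\ge x_0$ we have $x^2-2j-1\ge1$. The maximum principle then gives $|\psi_j(x)|\le e^{-(|x|-x_0)}$.

Put $T=x_0+\log(m+1)$, and let $\bar x$ be $x$ clipped to $[-T,T]$. Let $G$ have density $\max_{|t|\le T}\phi(y-\delta t)$, so that its mass is $1+\sqrt{2/\pi}\,\delta T$. The kernel
$$K(x,\cdot)=G-N(\delta\bar x,1)+N(\delta x,1)$$
dominates $N(\delta x,1)$, and
$$\|e_j\|\le\delta\int_{|x|>T}|\psi_j(x)|\,(|x|-T)\,dx\le\frac{2\delta}{m+1}.$$
Hence
$$\Lambda_m(\delta)\le\delta\Big(2\sqrt{(m+1)/\pi}+\log(m+1)+2\Big). \tag{11}$$

*Lower bound on $\Lambda_m$.* Let $m$ be large and $L=\lceil\sqrt m\rceil$. For an integer $0\le N\le m/2-L$, put $f=L^{-1/2}\sum_{j=N+1}^{N+L}h_j$. Expand $xf$ by the three-term recurrence and replace each square root by $\sqrt N$. The resulting second differences telescope, so
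$$\|(x-2\sqrt N)f\|_2\le2\sqrt{L+1}+4\sqrt{N/L}\le Cm^{1/4}.$$
Every $t$ with $|t|\le\sqrt{2m}$ is within a constant of some $\pm2\sqrt N$. Using also $f(-x)$, we obtain a polynomial $f_t$ of degree at most $m/2$ with
$$\mathbb Ef_t^2=1,\qquad\mathbb E\big[|x-t|\,f_t^2\big]\le Cm^{1/4}.$$

Take equally spaced points $t_0,\dots,t_J$ from $-\sqrt{2m}$ to $\sqrt{2m}$, and let $I_i$ be the Voronoi cells of the points $\delta t_i$. Let $K\ge N(\delta x,1)$ be $m$-flat with mass $1+\ell$. Applying flatness to $f_{t_i}^2-1$ gives
$$1+\ell=\sum_i\mathbb E\big[f_{t_i}^2(x)K(x,I_i)\big]\ge\sum_iN(\delta t_i,1)(I_i)-CJ\delta m^{1/4}.$$
The last sum equals $1+J\big(2\Phi(\delta\sqrt{2m}/J)-1\big)$. Choose $J=\lceil m^{1/12}\rceil$ and use $2\Phi(u)-1\ge\sqrt{2/\pi}\,u(1-u^2)$. We get
$$\Lambda_m(\delta)\ge2\delta\sqrt{m/\pi}\,\big(1-Cm^{-1/6}\big)\qquad\text{if }\delta^2m\le1. \tag{12}$$

Since $\pi\lambda^2/4<\pi/4<1$, the bounds (11) and (12) give the asymptotics of $k_\pm$, uniformly in $\epsilon$. They also give finiteness for small $\delta$, and monotonicity in $\delta$ extends it to all $\delta$. ∎

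### A finite set of moments detects correlation

**Lemma 5.** Suppose $\Lambda_k(\delta_0)>\lambda$. Put $\rho_0=\delta_0/\sqrt{1+\delta_0^2}$, and let $S\ge1$. There are a number $\xi\in(0,1)$ and a finite partition $\mathcal I$ of $\mathbb R$ into intervals with the following property.

Let $(x,y)$ follow the one-dimensional model (1). Suppose the clean component has correlation at least $\rho_0$, and its response has standard deviation $s\in[1/S,S]$. Then $|\mathbb E[h_j(x)1\{y\in I\}]|>\xi$ for some $1\le j\le k$ and some $I\in\mathcal I$.

*Proof.* Smoothing only shrinks these expectations, so we may assume that the correlation equals $\rho_0$. Suppose they are all at most $\xi$ in absolute value.

Let $\gamma_s=N(0,s^2)$, and define $\Pi\mu=\sum_{I\in\mathcal I}\mu(I)\,\gamma_s(\cdot\mid I)$. Apply Lemma 4 to
$$K(x,\cdot)=N\big(s\rho_0x,\,s^2(1-\rho_0^2)\big)+\lambda\,\Pi Q_x,\qquad G=\int K\,d\gamma.$$
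Then $e_0=0$. The integral of the clean component against $h_j\,d\gamma$ is $c_j=\rho_0^jh_j(y/s)\gamma_s(dy)$. So for $j\ge1$,
$$\|e_j\|\le(1+\lambda)|\mathcal I|\,\xi+\|c_j-\Pi c_j\|.$$
Choose $\mathcal I$ to be a fine grid on a long interval, together with the two tails. This makes the last term arbitrarily small, uniformly in $s\in[1/S,S]$. Then choose $\xi$ small. The repaired kernel has mass less than $1+\Lambda_k(\delta_0)$. After rescaling $y$, this contradicts the definition of $\Lambda_k$. ∎

## 6. Algorithms with the optimal exponent

The responses may depend on all $p$ coordinates, so their moment tensors need not have low rank. The next lemma handles this by repeatedly halving the dimension.

**Lemma 6.** Fix $j\ge1$ and $\xi,\alpha\in(0,1)$, and put $j'=\max(j,2)$. Let $X\sim N(0,I_p)$ and $\psi\in[-1,1]$ have any joint law. From $O(p^{j'/2})$ samples, in time polynomial in that number, one can find a subspace $V$ of dimension $O(1)$ such that, with probability at least $1-\alpha$,
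$$|\mathbb E[\psi\,h_j(w^\top X)]|\le\xi\quad\text{for all unit }w\perp V.$$

*Proof.* Let $H_j(X)$ be the symmetric Hermite tensor. It satisfies $\langle H_j(X),w^{\otimes j}\rangle=h_j(w^\top X)$ for unit $w$, and $\mathbb E\langle H_j(X),B\rangle^2\le|B|^2$ for every tensor $B$. Hence $\mathcal T=\mathbb E[\psi H_j(X)]$ has $|\mathcal T|\le1$.

Let $D_0$ and $C_0$ be large constants, and put $U_0=\mathbb R^p$. While $d=d_t=\dim U_t$ exceeds $D_0$, proceed as follows.

1. Let $A$ be the $d\times d^{j-1}$ flattening of $\mathcal T$ restricted to $U_t$. Form its empirical versions $A+Z$ and $A+Z'$ from two fresh batches of size $n_t=\lceil C_0p^{j'/2}\sqrt{d/p}\,\rceil$.
2. Put $\hat B=(A+Z)(A+Z')^\top$. Let $U_{t+1}$ be the span of its top $\lceil d/2\rceil$ left singular vectors.

Let $V$ be the final subspace. The dimensions decrease geometrically, so the total sample size is $O(p^{j'/2})$.

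Condition on the earlier steps. The matrices $Z,Z'$ are independent and centred, with covariance at most $I/n_t$ when viewed as vectors. Put $E=\hat B-AA^\top$. For a fixed unit vector $u$, the three terms in $Eu=ZA^\top u+AZ'^\top u+ZZ'^\top u$ are uncorrelated. Therefore
$$\mathbb E|Eu|^2\le\frac d{n_t}+\frac1{n_t}+\frac{d^j}{n_t^2}\le\mu_t:=\frac3{C_0}\sqrt{d/p}.$$
It follows that $\mathbb E|\hat B|^2\le1+d\mu_t$ and $\mathbb E|EA|^2\le\mu_t$.

Let $u\in U_t$ be any unit vector orthogonal to $U_{t+1}$. Then $|u^\top\hat B|\le\sqrt{2/d}\,|\hat B|$. Jensen's inequality gives $(u^\top AA^\top u)^3\le u^\top(AA^\top)^3u$, so
$$|u^\top A|^3\le|u^\top AA^\top A|\le\sqrt{2/d}\,|\hat B|+|EA|=:\xi_t^3.$$
The bounds above give $\mathbb E\xi_t^6\le4/d_t+6\mu_t$.

For a unit vector $w\perp V$, put $w_t=P_{U_t}w$. Replacing one factor at a time and using the symmetry of $\mathcal T$, we get $|\langle\mathcal T,w_t^{\otimes j}-w_{t+1}^{\otimes j}\rangle|\le j\xi_t$. The last $w_t$ is zero, so $|\langle\mathcal T,w^{\otimes j}\rangle|\le j\sum_t\xi_t$. Summing geometric series gives
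$$\mathbb E\sum_t\xi_t\le C\big(D_0^{-1/6}+C_0^{-1/6}\big).$$
Markov's inequality completes the proof. ∎

### Proof of Theorem 2(b)

Write $k=k_+$. By Lemma 1, $O(p)$ samples let us recenter so that $|\beta|\le C\sigma$. Since $\epsilon<1/2$, the median of $|y|$ over $O(1)$ further samples is within constant factors of $\sigma$, with probability as close to one as we wish. Dividing by it, we may assume $1/C\le\sigma\le C$.

For a given unit vector $u$, we can estimate $u^\top\beta$ to any constant accuracy from $O(1)$ samples. Take the median of $y/(u^\top X)$ among the samples with $u^\top X\ge T$. Given $u^\top X$, a clean ratio is Gaussian with mean $u^\top\beta$ and standard deviation $O(1/T)$. For a large constant $T$, each ratio therefore has the required accuracy with probability at least $1/2+c$, and the median concentrates.

By continuity, choose $\delta_0<\delta$ with $\Lambda_k(\delta_0)>\lambda$. Take $\mathcal I$ and $\xi$ from Lemma 5, with $S$ a large constant. Repeat the following round on fresh samples.

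1. Apply Lemma 6 to $\psi=1\{y\in I\}$ for each $I\in\mathcal I$ and each $1\le j\le k$. Let $V$ be the sum of the resulting subspaces.
2. Estimate $P_V\beta$ within $\zeta\sigma$, one coordinate at a time, and recenter.

If $P_{V^\perp}\beta\ne0$, let $w$ be its direction. The pair $(w^\top X,y)$ has clean correlation $|P_{V^\perp}\beta|/\sqrt{\sigma^2+|\beta|^2}$. By Lemmas 5 and 6, this is less than $\rho_0$. The error in step 2 lies in $V$. So one round changes $\chi=|\beta|^2/\sigma^2$ to a value
$$\chi'\le\rho_0^2(1+\chi)+\zeta^2.$$
The right side is a contraction with fixed point $\delta_0^2+\zeta^2(1+\delta_0^2)$, which is below $\delta^2$ for small $\zeta$. So $\chi$ stays bounded and falls below $\delta^2$ after $O(1)$ rounds. The number of rounds does not depend on the failure probabilities, which we choose to sum to at most $0.1$. ∎

### Proof of Theorem 2(c)

Here $|\beta|\le1$ and $\sigma\in[1/2,1]$, so no initialization is needed. The medians in step 2 can be located on a fixed grid using $O(1)$ queries of constant tolerance.

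For step 1, it suffices to estimate each tensor $\mathcal T$ within $\xi/2$ in Frobenius norm. We then take the span of the left singular vectors of the flattened estimate whose singular values exceed $\xi/2$. This span has dimension $O(\xi^{-2})$ and satisfies the conclusion of Lemma 6.

In an orthonormal basis of symmetric tensors, $\mathcal T$ has coordinates $\mathbb E[\psi\prod_ih_{\kappa_i}(X_i)]$, indexed by at most $p^k$ multi-indices $\kappa$. Replace each $h_l$, $1\le l\le k$, by a bounded mean-zero approximation in $L^2(\gamma)$. Let $r_\kappa$ be the resulting error in the product.

Errors with different supports are orthogonal, and at most $2^k$ multi-indices share a support. So
$$\sum_\kappa(\mathbb E\psi r_\kappa)^2\le2^k\max_\kappa\|r_\kappa\|_2^2,$$
which we make at most $(\xi/4)^2$. The modified products are bounded by a constant. Querying them with tolerance $cp^{-k/2}$ adds at most $\xi/4$ to the Frobenius error. ∎

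## 7. Matching computational lower bounds

Write $k=k_-$, so that $\Lambda_{k-1}(\delta)<\lambda$. By continuity, there are $\delta<\delta'<\delta''<1$ with $\Lambda_{k-1}(\delta'')<\lambda$. Smooth a kernel for $\delta''$ with the appropriate $\vartheta<1$, and rescale $y$. This gives a $(k-1)$-flat kernel $K\ge N(\delta'x,1)$ of mass strictly less than $1+\lambda$.

Any kernel that dominates $K$ and has mass at most $1+\lambda$ becomes, after normalization, an $\epsilon$-contamination of $N(\delta'x,1)$.

### Proof of Theorem 2(d)

Under $P_v$, draw $y$ from the normalized measure $K(v^\top X,\cdot)$. This is model (1) with $\beta=\delta'v$ and $\sigma=1$. Under $P_0$, let $y$ have the same marginal law and be independent of $X$. We test $P_0$ against $P_v$, where $v$ is uniform on the sphere.

*Estimation solves the test.* If $|\hat\beta-\delta'v|\le\delta$, then $u=\hat\beta/|\hat\beta|$ satisfies $u^\top\beta\ge\sqrt{\delta'^2-\delta^2}$. For a large constant $T$, the difference
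$$\mathbb P(y>0\mid u^\top X>T)-\mathbb P(y>0\mid u^\top X<-T)$$
is then at least $(1-2\epsilon)/2$. It is zero under $P_0$. So $O(1)$ fresh samples separate the hypotheses.

*Low-degree polynomials do not.* We follow the standard calculation [6, 14]. Put $\zeta_j(y)=\mathbb E_{P_v}[h_j(v^\top X)\mid y]$. Flatness gives $\zeta_j=0$ for $1\le j<k$. Smoothing and Jensen's inequality give $\|\zeta_j\|_2\le\vartheta^j$. Hence $\mathcal L_v=dP_v/dP_0=\sum_j\zeta_j(y)h_j(v^\top X)$ lies in $L^2(P_0)$, and
$$|\langle\mathcal L_v-1,\mathcal L_{v'}-1\rangle|\le\sum_{j\ge k}\vartheta^{2j}|v^\top v'|^j\le C|v^\top v'|^k.$$

A polynomial of degree $D$ is a sum of functions of at most $D$ samples each. Project the $n$-sample likelihood ratio onto such sums, and use $\mathbb E|v^\top v'|^r\le(r/p)^{r/2}$ for independent uniform $v,v'$. The squared advantage is at most
$$\sum_{t=1}^D\binom nt\mathbb E\langle\mathcal L_v-1,\mathcal L_{v'}-1\rangle^t\le\sum_{t=1}^D\Big(\frac{eCn}t\Big(\frac{kt}p\Big)^{k/2}\Big)^t.$$
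For $k\ge2$, this is $o(1)$ when $nD^{k/2-1}=o(p^{k/2})$. ∎

### Proof of Theorem 2(e)

To reach the exact exponent, we match moments conditionally on $|X|$ as well as on $y$.

*The construction.* Write $X=r\omega$ with $|\omega|=1$, and let $\nu_r$ be the law of $r\omega_1$ for fixed $r$. As $p\to\infty$ and $r^2/p\to1$, the density of $\nu_r$ tends locally uniformly to $\phi$, and each moment stays bounded. Hence $\int|h_j|\,d|\nu_r-\gamma|\to0$.

Apply Lemma 4 under $\nu_r$ with $G=\int K\,d\gamma$. By flatness under $\gamma$, the errors are $e_j=\int h_j(K-G)\,d(\nu_r-\gamma)$, and their norms tend to zero. So there is a constant $\eta>0$ with the following property. For large $p$ and $|r^2/p-1|\le\eta$, some kernel $K_r\ge K$ of mass at most $1+\lambda$ is $(k-1)$-flat under $\nu_r$.

Under $P'_v$, draw $y$ from the normalized measure $K_r(v^\top X,\cdot)$ for these radii, and put $y=0$ otherwise. The other radii have probability at most $2e^{-cp}$. So $P'_v$ is within that total variation distance of a law $P''_v$ satisfying (1) with $\beta=\delta'v$ and $\sigma=1$. The law of $(r,y)$ under $P'_v$ does not depend on $v$.

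*One query.* Fix a query $f$ and put $F(v)=\mathbb E_{P'_v}f$. Let $F_\ell$ and $f_\ell(r,y;\cdot)$ be the spherical harmonic components of degree $\ell$, in $v$ and in $\omega$ respectively. Let $N_\ell$ be the dimension of the space of these harmonics. Let $\mathsf P_\ell$ be the Gegenbauer polynomial with $\mathsf P_\ell(1)=1$, so that $\mathbb E\mathsf P_\ell(\omega_1)^2=1/N_\ell$.

Given $(r,y)$, the law of $\omega$ is invariant under rotations fixing $v$. The Funk–Hecke formula therefore gives
$$F_\ell=\mathbb E_{r,y}\big[c_\ell(r,y)f_\ell(r,y;\cdot)\big],\qquad c_\ell(r,y)=\mathbb E_{P'_v}[\mathsf P_\ell(v^\top\omega)\mid r,y].$$
Flatness gives $c_\ell=0$ for $1\le\ell<k$, and Jensen's inequality gives $\mathbb Ec_\ell^2\le1/N_\ell$. By Cauchy–Schwarz and Parseval,
$$F_1=\dots=F_{k-1}=0,\qquad\sum_\ell N_\ell\|F_\ell\|_2^2\le1. \tag{13}$$

The sequence $N_\ell$ is nondecreasing. For $\ell\le p$ it satisfies $N_\ell\ge\binom p\ell\ge(p/\ell)^\ell$, since multilinear monomials are harmonic. Also $\|F_\ell\|_s\le s^{\ell/2}\|F_\ell\|_2$ for $s\ge2$. To see this, apply Gaussian hypercontractivity to the homogeneous extension of $F_\ell$, and use $\|r^\ell\|_s\ge\|r^\ell\|_2$.

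Put $s=\lceil\log(20q)\rceil+2k$ and $\tau_0=(sk/p)^{k/2}$. Since $s^2=o(p)$, (13) gives
$$\Big\|\sum_{\ell=k}^sF_\ell\Big\|_s\le\sum_{\ell=k}^s(s\ell/p)^{\ell/2}\le2\tau_0,\qquad\Big\|\sum_{\ell>s}F_\ell\Big\|_2^2\le(s/p)^s\le e^{-s}\tau_0^2.$$
Two applications of Markov's inequality yield
$$\mathbb P_v\big(|F(v)-F_0|>7\tau_0\big)\le2e^{-s}\le1/(10q).$$

*The algorithm fails.* Suppose the tolerance is at least $8\tau_0$. Let the oracle for $P''_v$ answer the constant $F_0$ whenever that answer is legal, and the true mean otherwise.

The run in which every answer is $F_0$ does not depend on $v$. Since $e^{-cp}=o(\tau_0)$, a union bound shows that this is the actual run with probability at least $0.9$. An output independent of $v$ is within $\delta$ of $\delta'v$ with probability $o(1)$. So for some $v$, the algorithm succeeds with probability at most $0.1+o(1)$. ∎

## 8. Proof of Theorem 3

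Take $\sigma=1$, and let $C_1$ be a large absolute constant. If $n\epsilon^2<(2p)^{C_1}$, Lemma 1 gives the claim. Otherwise, let $m$ be the largest power of two with $(2p)^{C_1m}\le n\epsilon^2$. Use half the sample and Lemma 1 to recenter, so that $|\beta|\le C\epsilon$ with probability $0.95$.

We run one round for each $k=1,2,4,\dots,m$, using $\lfloor n/(2m)\rfloor$ fresh samples per round. Let $\Psi(X)$ be the vector of orthonormal Hermite polynomials in $X$ of degree at most $k$. It has at most $(2p)^k$ entries. Put
$$S=\sqrt{\pi/2}\;\mathbb E[\operatorname{sign}(y)\Psi\Psi^\top],\qquad \mathcal J(\beta')=\mathbb E[(X^\top\beta')\Psi\Psi^\top].$$
The three-term recurrence gives the linear map $\mathcal J$ explicitly.

Let $\hat S$ be the empirical version of $S$. Hypercontractivity gives
$$\mathbb E|\hat S-S|^2\le C\,9^k(2p)^{2k}m/n\le\epsilon^2/(100m).$$
So $\|\hat S-S\|_{\rm op}\le\epsilon$ in all rounds, with probability at least $0.99$.

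Testing against $h_k(u^\top X)$ and $h_{k-1}(u^\top X)$, where $u$ is the direction of $\beta'$, shows that
$$\|\mathcal J(\beta')\|_{\rm op}\ge\sqrt k\,|\beta'|. \tag{14}$$
Model (1) gives the pointwise bound
$$\big|\sqrt{\pi/2}\;\mathbb E[\operatorname{sign}(y)\mid X]-\beta^\top X\big|\le3\epsilon+(\beta^\top X)^2.$$
If $f$ has degree at most $k$ and $\|f\|_2=1$, the recurrence gives $\mathbb E[(\beta^\top X)^2f^2]\le6k|\beta|^2$. Hence
$$\|S-\mathcal J(\beta)\|_{\rm op}\le3\epsilon+6k|\beta|^2. \tag{15}$$

Choose $\tilde\beta$ to minimize $\|\hat S-\mathcal J(\tilde\beta)\|_{\rm op}$ over the unit ball, to within $\epsilon$. This is a semidefinite program of size polynomial in $n$. By (14) and (15), as long as $|\beta|\le1$,
$$\sqrt k\,|\tilde\beta-\beta|\le9\epsilon+12k|\beta|^2.$$
Recenter and move to the next round.

Let $u_k$ be the value of $\sqrt k\,|\beta|$ at the start of round $k$. Then $u_1\le C\epsilon$ and $u_{2k}\le13\epsilon+17u_k^2$. For small $c$, induction gives $u_k\le C'\epsilon\le1$ throughout. The final error is $O(\epsilon/\sqrt m)$. Since $m\ge\log(n\epsilon^2)/(2C_1\log2p)$, the theorem follows. ∎
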